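\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\QSG}{\textsf{QSG}\xspace}
\newcommand{\QSGs}{\textsf{QSG}s\xspace}
\newcommand{\Inf}{\ensuremath{\mathsf{Inf}}\xspace}
\newcommand{\LimInf}{\ensuremath{\mathsf{LimInf}}\xspace}
\newcommand{\Sup}{\ensuremath{\mathsf{Sup}}\xspace}
\newcommand{\LimSup}{\ensuremath{\mathsf{LimSup}}\xspace}
\newcommand{\Avg}{\ensuremath{\mathsf{Avg}}\xspace}
\newcommand{\DS}{\ensuremath{\mathsf{DS}}\xspace}
\newcommand{\NL}{\textsf{NL}\xspace}
\newcommand{\PSPACE}{\textsf{PSPACE}\xspace}
\newcommand{\EXP}{\textsf{EXPTIME}\xspace}
\newcommand{\Val}{\mathbf{Val}}
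\newcommand{\game}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textsf{Inf} and \textsf{LimInf} Games under Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the quantitative sabotage games of Brihaye, Geeraerts, Haddad,
  Monmege, P\'erez and Renault, in which Runner walks in a graph while
  Saboteur shifts a budget of weights between its edges. These authors
  proved the threshold problem \EXP-complete for four of the six classical
  cost functions, and gave only an \EXP upper bound for \Inf and \LimInf.
  We settle both cases. The problem is \PSPACE-complete for \Inf. For
  \LimInf it is \NL-complete, and the value of the game has a closed
  formula. We then let Saboteur shift $k$ units per turn, and determine the
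  complexity for every $k$ and every threshold $T$. The two completeness
  results persist when $T\ge k-1$, whereas both problems are \EXP-complete
  when $T<k-1$.
\end{abstract}

\section{Introduction}

Games on graphs describe a controller facing a hostile environment. When the
system is a network prone to failures, the environment should also be able to
damage the graph. In the \emph{sabotage games} of van Benthem~\cite{Van05},
one player, Runner, heads for a target, and his opponent, Saboteur, deletes
an edge after each step. Finding the winner is \PSPACE-complete~\cite{LR03}.

Brihaye, Geeraerts, Haddad, Monmege, P\'erez and Renault~\cite{BGH15}
replaced deletions by temporary costs. In their \emph{quantitative sabotage
games} (\QSGs), Saboteur spreads a budget $B$ over the edges and may relocate
one unit of it after each move of Runner. The play is infinite, and Runner
minimises a cost function of the weights that he meets. The \emph{threshold
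problem} asks whether he can keep this cost at most $T$.

The main theorem of~\cite{BGH15} states that this problem is \EXP-complete
for the cost functions \Sup, \LimSup, average (\Avg) and discounted sum
(\DS), and that it belongs to \EXP for \Inf and \LimInf. The last two
functions measure whether a failure can be sustained: can Saboteur make
\emph{every} step expensive, either from the start or from some point on? One
might expect them to be \EXP-complete as well. We show that this is false for
\LimInf, and false for \Inf unless $\PSPACE=\EXP$. It becomes true when
Saboteur is allowed two relocations per turn.

\subparagraph{Related Works \& Contributions.}
We know of no bound for \Inf and \LimInf that improves on~\cite{BGH15}, where
polynomial-time algorithms are obtained only for a fixed budget or a static
Saboteur. Later work on sabotage with a budget, such as that of Raju,
Bakirtzis and Topcu~\cite{RBT23}, concerns other rules (vertex deletion and
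partial observation).

The closest model outside the sabotage literature is the \emph{surveillance
game} of Fomin, Giroire, Jean-Marie, Mazauric and Nisse~\cite{FGJ14}. There,
an observer marks $k$ vertices per turn so that a fugitive never enters an
unmarked one. That game is \PSPACE-complete on acyclic graphs, and its
analysis uses a restriction of the fugitive to paths and a lower bound over
connected sets of vertices. Our Lemma~\ref{lem:tree} adapts this lower bound,
and our filling game is a weighted relative of the surveillance game. The
difference is that marks are permanent and unlimited, whereas Saboteur has to
recycle a bounded budget. Our results say exactly when this recycling makes
the game harder.

We prove that the threshold problem is \PSPACE-complete for \Inf and
\NL-complete for \LimInf, with an explicit formula for the \LimInf value
(Theorem~\ref{thm:main}). Together with~\cite{BGH15}, this gives the exact
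complexity for all six cost functions. We then consider a Saboteur of
\emph{speed} $k$, who relocates $k$ units per turn, and classify both
problems for all pairs $(k,T)$ (Theorem~\ref{thm:speed}). Our \EXP-hardness
proof borrows three ideas from the reductions of~\cite{BGH15}: the source
problem, the encoding of a variable by several copies of its literals that
are tested in pairs, and the use of a reset path. The roles of the players
are reversed, since here it is Saboteur who has a safety objective, and the
gadgets are different. Table~\ref{tbl:summary} collects the results.

\begin{table}[tbp]
  \centering
  \caption{Complexity of the threshold problem. The first column is
    from~\cite{BGH15}.}
  \label{tbl:summary}
  \smallskip
  \small
  \begin{tabular}{|l|c||c|c|c|}
    \hline
    & known & speed $1$ & speed $k$, $T\ge k-1$ & speed $k$, $T<k-1$\\
    \hline\hline
    \Inf & $\in\EXP$ & \PSPACE-c & \PSPACE-c & \EXP-c\\\hline
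    \LimInf & $\in\EXP$ & \NL-c & \NL-c & \EXP-c\\\hline
  \end{tabular}
\end{table}

\section{Quantitative sabotage games}\label{sec:defs}

We recall the model of~\cite{BGH15}, with the speed as an explicit parameter.
For an integer-valued function $a$ on a finite set, $a^+$ is the pointwise
maximum of $a$ and $0$. If $a\ge0$, then $|a|$ is the sum of its values, and
$a(S)$ is their sum over a subset $S$. Functions are compared pointwise.

\subparagraph{Cost functions.}
For a bounded sequence $u=(u_i)_{i\ge0}$ of natural numbers, let
$\Inf(u)=\inf_i u_i$ and $\LimInf(u)=\liminf_i u_i$.

\subparagraph{Syntax.}
A \QSG is a tuple $\game=(V,E,B,v_I,\delta_I,f)$. The \emph{arena} $(V,E)$ is
a finite directed graph, possibly with loops, in which every vertex $v$ has
out-degree $\deg(v)\ge1$. The \emph{budget} $B\in\N$ is written in binary. A
\emph{distribution} is a map $\delta\colon E\to\N$ with $|\delta|\le B$. The
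remaining components are an initial vertex, an initial distribution and a
cost function. For $A\subseteq V$, we write $\delta[A]$ for the total weight
of the edges whose source is in $A$. We write $\one_e$ for the function that
puts one unit on the edge $e$ and nothing elsewhere.

\subparagraph{Semantics.}
Let $k\ge1$ be the \emph{speed}. In a \emph{configuration} $(v,\delta)$,
Runner chooses an edge $(v,v')$ and pays $\delta(v,v')$. Saboteur answers
with a distribution $\delta'$ such that
\[
  |(\delta'-\delta)^+|\le k \qquad\text{and}\qquad |(\delta-\delta')^+|\le k,
\]
and the play continues from $(v',\delta')$. It starts in $(v_I,\delta_I)$,
and its cost is $f$ applied to the sequence of payments. Both players see the
whole history.

Speed $1$ is the game defined in~\cite{BGH15},\footnote{Except on the trivial
arena with a single edge, where the wording of~\cite{BGH15} allows no
redistribution at all.} and speed $k$ allows $k$ successive redistributions
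of that game in one turn. Moves of $k$ units are mentioned only informally
in~\cite{BGH15}. One could also require the $k$ units to travel together; we
treat this variant in Section~\ref{sec:block}.

\subparagraph{Values and holes.}
The \emph{value} $\Val(\game)$ is the least cost that Runner can guarantee.
The threshold problem asks whether $\Val(\game)\le T$. Our costs are
integers, so we take $T\in\N$, and throughout the paper we set
\[
  t=T+1 .
\]
An edge $e$ is \emph{cheap} if $\delta(e)<t$. Thus $\Val(\game)\le T$ means
that Runner can force the crossing of a cheap edge once (for \Inf) or
infinitely often (for \LimInf). These are reachability and B\"uchi games on
the graph of configurations, so they are determined. This graph has
exponential size, so both problems are in \EXP at every speed, as
in~\cite{BGH15}.

The number of \emph{holes} of a vertex $v$ is
\[
  h_\delta(v)=\sum_{(v,v')\in E}\bigl(t-\delta(v,v')\bigr)^+ .
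\]
In the configuration $(v,\delta)$, Runner can cross a cheap edge at once if
and only if $h_\delta(v)>0$. One turn of Saboteur fills at most $k$ holes.

\subparagraph{Example.}
Take the arena used as an example in~\cite{BGH15}, with edges $(1,2)$,
$(2,1)$, $(2,3)$ and $(3,1)$, at speed $1$ and with cost function \LimInf. A
budget of $2$ suffices to make every step cost $1$. Saboteur leaves one unit
on $(2,1)$, and puts the other on $(1,2)$, $(2,3)$ or $(3,1)$ according to
Runner's position. We will see that this is optimal, and that the value is
$\lfloor (B+2)/4\rfloor$ for every $B$.

\section{Solving \textsf{Inf} and \textsf{LimInf} sabotage games}
\label{sec:solving}

A \emph{component} of $\game$ is a strongly connected component $C=(V_C,E_C)$
of the arena that is reachable from $v_I$ and has at least one edge. Here
$E_C$ consists of the edges with both ends in $V_C$. Our first theorem
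completes the main theorem of~\cite{BGH15}.

\begin{theorem}\label{thm:main}
  At speed $1$, the threshold problem over \QSGs is \PSPACE-complete for
  \Inf and \NL-complete for \LimInf. For \LimInf,
  \[
    \Val(\game)=\min_{C\text{ component of }\game}
    \left\lfloor\frac{B+|V_C|-1}{|E_C|}\right\rfloor .
  \]
\end{theorem}

In particular, the \LimInf value is computed with linearly many arithmetic
operations. Our second theorem covers all speeds and thresholds.

\begin{theorem}\label{thm:speed}
  Fix a speed $k\ge1$ and a threshold $T\in\N$.
  \begin{enumerate}[$(i)$]
  \item If $T\ge k-1$, the threshold problem is \PSPACE-complete for \Inf
    and \NL-complete for \LimInf. The upper bounds still hold when $k$ and
    $T\ge k-1$ are part of the input, in binary.
  \item If $T<k-1$, the threshold problem is \EXP-complete for both \Inf and
    \LimInf, even when the budget is written in unary.
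  \end{enumerate}
\end{theorem}

The condition $T\ge k-1$ reads $k\le t$, and always holds at speed $1$. Under
this condition, the vertex that Runner has just left can supply all the units
that Saboteur moves during his turn. In this section we prove
Theorem~\ref{thm:main} and Theorem~\ref{thm:speed}$(i)$. Part $(ii)$ is the
subject of Section~\ref{sec:fast}.

We begin with one tool for each player, both valid for all $k$ and $t$. We
say that Saboteur has \emph{secured} a distribution $\eta$ if the current
distribution is at least $\eta$.

\begin{lemma}\label{lem:secure}
  If $\delta$ and $\eta$ are distributions with $|(\eta-\delta)^+|\le k$,
  then from $\delta$ Saboteur can secure $\eta$ in one turn.
\end{lemma}
\begin{proof}
  Let $\mu=\max(\delta,\eta)$, so that $|\mu-\delta|\le k$ and
  $|\mu|\le B+k$. As $|\eta|\le B$, we can remove $(|\mu|-B)^+\le k$ units
  from $\mu$ and remain above $\eta$. The result $\delta'$ is a distribution,
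  with $(\delta'-\delta)^+\le\mu-\delta$ and
  $(\delta-\delta')^+\le\mu-\delta'$. It is therefore a valid answer.
\end{proof}

\begin{lemma}\label{lem:tree}
  Let $(v,\delta)$ be a configuration, and let
  $A\subseteq V\setminus\{v\}$ be such that every vertex of $A$ is reachable
  from $v$ inside $A\cup\{v\}$. If $h_\delta(A)>k|A|$, then Runner can force
  the crossing of a cheap edge.
\end{lemma}
\begin{proof}
  We use induction on $|A|$; the hypothesis excludes $A=\emptyset$. Take a
  spanning tree of $A\cup\{v\}$ directed away from $v$. The subtrees of the
  children of $v$ partition $A$, so some child $u$ has a subtree $A_u$ with
  $h_\delta(A_u)>k|A_u|$. Runner moves to $u$. After Saboteur's answer
  $\delta'$, we have $h_{\delta'}(A_u)>k(|A_u|-1)$. If $h_{\delta'}(u)>0$,
  Runner crosses a cheap edge. Otherwise the induction hypothesis applies to
  $(u,\delta')$ and $A_u\setminus\{u\}$.
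\end{proof}

\subparagraph{The \LimInf cost function.}
Lemma~\ref{lem:tree}, applied to whole components, turns out to be tight.

\begin{lemma}\label{lem:liminf}
  Let $k\le t$ and $f=\LimInf$. Then $\Val(\game)\ge t$ if and only if every
  component $C$ satisfies
  \begin{equation}\label{eq:budget}
    B\ge t|E_C|-k(|V_C|-1).
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose that $C$ violates~\eqref{eq:budget}. Runner walks to $C$ and stays
  there. Restricting the distributions to $E_C$, we obtain a play on the
  arena $(V_C,E_C)$, with the same budget and speed. Every configuration
  $(v,\delta)$ of this smaller game satisfies
  \[
    h_\delta(V_C)\ge t|E_C|-B>k(|V_C|-1).
  \]
  So either $h_\delta(v)>0$, or Lemma~\ref{lem:tree} applies to
  $V_C\setminus\{v\}$. Runner can thus force a cheap edge of $E_C$ from every
  configuration, and he does so infinitely often.

  Suppose now that all components satisfy~\eqref{eq:budget}. In a component
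  $C$, choose for each $u\in V_C$ an edge $e_u\in E_C$ leaving $u$. For
  $v\in V_C$, let $\eta_v$ put $t-k$ units on each $e_u$ with $u\ne v$, and
  $t$ units on every other edge of $E_C$. Since $k\le t$
  and~\eqref{eq:budget} holds, $\eta_v$ is a distribution.

  When Runner enters $C$, Saboteur picks some $u\in V_C$ and builds $\eta_u$
  one unit per turn, ignoring Runner. By Lemma~\ref{lem:secure} at speed $1$,
  this takes at most $B$ turns. From then on, if he has secured $\eta_u$ and
  Runner arrives at $v\in V_C$, he moves $k$ units from $e_u$ to $e_v$ and
  thereby secures $\eta_v$. No edge of $E_C$ leaving $v$ is then cheap. Every
  play eventually remains in one component, so Runner crosses only finitely
  many cheap edges.
\end{proof}

For $k=1$, Lemma~\ref{lem:liminf} applies to every $t\ge1$, and
\eqref{eq:budget} reads $t\le(B+|V_C|-1)/|E_C|$. This gives the formula of
Theorem~\ref{thm:main}.

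\begin{lemma}\label{lem:nl}
  For $k\le t$, the threshold problem for \LimInf is in \NL. It is \NL-hard
  for all fixed $k\le t$.
\end{lemma}
\begin{proof}
  With an oracle for reachability, a logarithmic-space machine can go through
  the vertices reachable from $v_I$, count the vertices and edges of their
  components, and test~\eqref{eq:budget}. Since \NL is closed under
  complement~\cite{Imm88,Sze88}, the problem is in \NL.

  For hardness, we reduce from reachability of a vertex $b$ from a vertex
  $v_I$ in an acyclic graph. Add a new vertex $b'$, the edges $(b,b')$ and
  $(b',b)$, and a loop on every vertex including $b'$. Let $B=t$ and
  $\delta_I=0$. Components with one vertex satisfy~\eqref{eq:budget}. The set
  $\{b,b'\}$ spans four edges and violates it, as $4t-k>t$. Hence
  $\Val(\game)\le T$ if and only if $b$ is reachable.
\end{proof}

\subparagraph{The \Inf cost function.}
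Here Saboteur has no time to prepare, and the initial distribution matters.
We show that the game is nevertheless equivalent to a short one, in which
Runner never revisits a vertex and Saboteur has an unlimited supply of units.

A position of the \emph{filling game} of $\game$ is a pair $(P,h)$, where $P$
is a simple path starting in $v_I$ and $h\colon V\to\N$. The initial position
is $(v_I,h_{\delta_I})$. If $h$ is positive on the last vertex of $P$, Runner
wins. Otherwise Runner extends $P$ by one vertex, keeping it simple, and loses
if he cannot. Saboteur then replaces $h$ by some $h'\colon V\to\N$ with
$h'\le h$ and $|h-h'|\le k$. This game is finite, hence determined.

\begin{lemma}\label{lem:filling}
  Let $k\le t$ and $f=\Inf$. Then $\Val(\game)\le T$ if and only if Runner
  wins the filling game.
\end{lemma}
\begin{proof}
  Suppose that Runner wins the filling game. He follows his strategy in
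  $\game$, maintaining a function $h\le h_\delta$. When Saboteur changes
  $\delta$ into $\delta'$, Runner reads this as the answer
  $h'=\min(h,h_{\delta'})$. This answer is legal, because
  $|h-h'|\le|(h_\delta-h_{\delta'})^+|\le k$. He eventually stands on a
  vertex $v$ with $h_\delta(v)\ge h(v)>0$, and crosses a cheap edge.

  Suppose that Saboteur has a winning strategy in the filling game. For each
  simple path $P$ from $v_I$, let $h_P$ be the function that this strategy
  produces when Runner plays $P$. It vanishes on the last vertex of $P$.
  During a play of $\game$, let $X$ be the set of vertices visited so far. We
  attach to each $x\in X$ a simple path $P_x$ from $v_I$ to $x$ inside $X$:
  we set $P_{v_I}=v_I$, and $P_u=P_v\,u$ if $u$ is first entered from $v$.
  Saboteur maintains the following properties of the configuration
  $(v,\delta)$:
  \begin{enumerate}[(a)]
  \item $h_\delta(v)=0$;
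  \item $h_\delta(x)\le k$ for all $x\in X$;
  \item $h_\delta(y)\le h_{P_x}(y)$ for all $x\in X$ and $y\notin X$.
  \end{enumerate}
  They hold initially. Let Runner move from $v$ to $u$. If $u=v$, Saboteur
  does nothing. Otherwise he takes at most $k$ units from one edge leaving
  $v$. By (a), this edge carries at least $t\ge k$ units, and $v$ is left
  with at most $k$ holes. He uses these units as follows.

  If $u\in X$, he fills all the holes of $u$, of which there are at most $k$
  by (b). Nothing changes outside $X$, so the three properties are preserved.

  If $u\notin X$, he fills $(h_\delta(y)-h_{P_u}(y))^+$ holes of each
  $y\notin X$, including $y=u$. By (c) for $x=v$, this needs at most
  $|h_{P_v}-h_{P_u}|\le k$ units. Now $u$ has at most $h_{P_u}(u)=0$ holes,
  which gives (a) and (b). Property (c) holds for $x=u$ by construction. It
  still holds for the earlier vertices $x$, since no hole was created outside
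  $X$.

  By (a), Runner never crosses a cheap edge.
\end{proof}

The filling game lasts fewer than $|V|$ rounds and its positions have
polynomial size. It is therefore solved in alternating polynomial time, that
is, in \PSPACE~\cite{CKS81}. Observe also that it does not mention $B$: for
$k\le t$, a budget larger than $|\delta_I|$ is of no use to Saboteur. The next
lemma completes the proofs of Theorem~\ref{thm:main} and
Theorem~\ref{thm:speed}$(i)$.

\begin{lemma}\label{lem:pspace}
  For all fixed $k\le t$, the threshold problem for \Inf is \PSPACE-hard,
  even on arenas whose only cycles are two loops.
\end{lemma}
\begin{proof}[Sketch]
  We reduce from quantified Boolean formulas. Ordinary vertices have $k-1$
  holes, which leaves Saboteur one free unit per turn. Each literal is a
  vertex with $k+1$ holes, and Saboteur makes it true by filling one of them.
  Lemma~\ref{lem:tree} forces him to treat the variables in order, and lets
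  Runner win at the end if some clause has no true literal. The full proof
  is in Appendix~\ref{app:pspace}.
\end{proof}

This hardness comes entirely from the prescribed initial distribution.

\begin{corollary}\label{cor:free}
  Let $k\le t$ and $f=\Inf$, and let $V'$ and $E'$ be the sets of vertices
  and edges reachable from $v_I$. Some initial distribution gives
  $\Val(\game)\ge t$ if and only if $B\ge t|E'|-k(|V'|-1)$.
\end{corollary}
\begin{proof}
  If the inequality fails, then $v_I$ has a hole or Lemma~\ref{lem:tree}
  applies to $V'\setminus\{v_I\}$. If it holds, define $\eta_v$ on $(V',E')$
  as in Lemma~\ref{lem:liminf}. Saboteur starts from $\eta_{v_I}$ and secures
  $\eta_v$ whenever Runner arrives at $v$.
\end{proof}

\section{Sabotage games with a fast Saboteur}\label{sec:fast}

We now assume that $k>t$, and set $s=k-t\ge1$. At a vertex of out-degree one,
Saboteur needs only $t$ of his $k$ units, and can use the other $s$ to
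rearrange the rest of the arena. We show that this lets the distribution act
as a rewritable memory. The proof of Theorem~\ref{thm:speed}$(ii)$ consists
of two reductions:
\[
  \text{ABF}
  \xrightarrow{\ \text{Lem.~\ref{lem:abf}}\ }
  \text{covering games}
  \xrightarrow{\ \text{Lem.~\ref{lem:cover}}\ }
  \text{\QSGs with \Inf or \LimInf}.
\]

\subparagraph{Alternating Boolean Formula.}
An instance of ABF consists of disjoint sets $X$ and $Y$ of variables, a CNF
formula $\Phi$ over $X\cup Y$, an initial valuation and a starting player.
Prover and Disprover move alternately. Prover changes at most one variable of
$X$ per move, and Disprover at most one variable of $Y$. Prover wins if $\Phi$
is ever true, and Disprover wins otherwise. Stockmeyer and Chandra proved
that deciding the winner is \EXP-complete~\cite[game $G_6$]{SC79}.

\subparagraph{Covering games.}
A \emph{covering game} of step $s$ consists of:
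\begin{itemize}
\item a finite set $R$ of \emph{registers}, and a positive multiple
  $N\le|R|$ of $s$;
\item a finite directed graph of \emph{states}, without loops or deadlocks;
\item for each state, a list of \emph{constraints} $(S,c)$, where
  $S\subseteq R$ and $c\le|S|$ is a positive multiple of $s$;
\item an initial state $q_0$ and an initial placement $p_0$.
\end{itemize}
A \emph{placement} is a map $p\colon R\to\N$ with $|p|=N$. It is
\emph{binary} if its values are in $\{0,1\}$, and it \emph{fits} a state $q$
if $p(S)\ge c$ for every constraint $(S,c)$ of $q$. We require that $p_0$ be
binary and be the only placement that fits $q_0$.

The play starts in $(q_0,p_0)$. From $(q,p)$, Runner chooses a successor $q'$
of $q$. Saboteur must then choose a placement $p'$ that fits $q'$ and
satisfies $|(p'-p)^+|\le s$. He loses if there is none, and wins all infinite
plays.

\begin{lemma}\label{lem:abf}
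  Fix $s\ge1$. From an ABF instance one can compute in polynomial time a
  covering game of step $s$ with the following properties. If Disprover wins,
  then Saboteur wins using binary placements only. If Prover wins, then
  Runner wins.
\end{lemma}
\begin{proof}[Sketch]
  Each literal has $2s$ registers, and each variable owns $2s$ tokens.
  Constraints on pairs of registers can \emph{lock} a variable, by forcing
  all its tokens onto one literal. Changing its value takes two rounds, so
  this is possible only where the lock is lifted. The full proof is in
  Appendix~\ref{app:abf}.
\end{proof}

\begin{lemma}\label{lem:cover}
  Fix $k>t\ge1$. From a covering game of step $s=k-t$ one can compute in
  polynomial time an arena, a budget written in unary and an initial
  configuration such that, at speed $k$:
  \begin{enumerate}[$(i)$]
  \item if Saboteur wins the covering game with binary placements, then he
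    can ensure that no cheap edge is ever crossed;
  \item if Runner wins the covering game, then he can force infinitely many
    crossings of cheap edges.
  \end{enumerate}
\end{lemma}
\begin{proof}[Sketch]
  States and registers become vertices. Each constraint becomes a tree in
  which Lemma~\ref{lem:tree} detects a violation. The budget is so tight
  that, when Runner is on a state, every unit lies on that state or on a
  register. Transitions are paths whose length leaves Saboteur exactly $s$
  units for the registers. The full proof is in Appendix~\ref{app:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}$(ii)$]
  Membership in \EXP was noted in Section~\ref{sec:defs}. For hardness,
  compose the two reductions. If Disprover wins, the value is at least $t$
  for both cost functions. If Prover wins, it is at most $T$ for both.
\end{proof}

\section{Block redistributions}\label{sec:block}

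In a \emph{block move} of size $k$, Saboteur removes at most $k$ units from a
single edge and adds at most $k$ units to a single edge, within his budget.
This is the other natural meaning of moving $k$ units at a time. Under this
rule the \EXP-complete range disappears.

\begin{proposition}\label{prop:block}
  With block moves of size $k$, for all fixed $k\ge1$ and $T\in\N$, the
  threshold problem is \PSPACE-complete for \Inf and \NL-complete for
  \LimInf.
\end{proposition}
\begin{proof}
  Let $k'=\min(k,t)$. A block move fills at most $k'$ holes, so
  Lemma~\ref{lem:tree} holds with $k'$ in place of $k$. At speed $k'$,
  Saboteur's strategy in Lemma~\ref{lem:liminf} uses only block moves. Hence
  Lemmas~\ref{lem:liminf} and~\ref{lem:nl} hold with $k'$ in place of $k$.

  For \Inf, let each edge $e$ contribute $\lceil(t-\delta(e))^+/k\rceil$
  \emph{large holes} to its source. A block move fills at most one large
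  hole. Conversely, a large hole of any vertex can be filled with at most
  $k'$ units. Taking them from an edge of weight at least $t$ creates at most
  one large hole. These are the only facts about redistributions used in the
  proof of Lemma~\ref{lem:filling} at speed $1$. So the game is equivalent to
  the filling game of speed $1$ on large holes, and the problem is in
  \PSPACE. At speed $1$, the filling games of Appendix~\ref{app:pspace} have
  at most $\deg(v)$ holes on each vertex $v$. They are realised with large
  holes by using the weights $t-1$ and $t$, which proves hardness.
\end{proof}

\section{Conclusion}

The threshold problem for \QSGs now has matching bounds for all six cost
functions: it is \NL-complete for \LimInf, \PSPACE-complete for \Inf, and, by
\cite{BGH15}, \EXP-complete for \Sup, \LimSup, \Avg and \DS. For \Inf and
\LimInf, the complexity is known at every speed and threshold, and it jumps
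to \EXP exactly when the speed exceeds $T+1$.

We have not revisited the other four cost functions. In particular, we do not
improve the $\mathsf{NP}\cap\mathsf{coNP}$ bound of~\cite{BGH15} for \DS with
a fixed budget. It would also be interesting to know whether a formula such
as that of Theorem~\ref{thm:main} survives when Runner observes only the
weights around him.

\begin{thebibliography}{10}

\bibitem{BGH15}
T.~Brihaye, G.~Geeraerts, A.~Haddad, B.~Monmege, G.~A. P\'erez, and
G.~Renault.
\newblock Quantitative games under failures.
\newblock In \emph{FSTTCS 2015}, LIPIcs 45, pages 293--306, 2015.
arXiv:1504.06744.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
\newblock Alternation.
\newblock \emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{FGJ14}
F.~V. Fomin, F.~Giroire, A.~Jean-Marie, D.~Mazauric, and N.~Nisse.
\newblock To satisfy impatient Web surfers is hard.
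\newblock \emph{Theoret. Comput. Sci.}, 526:1--17, 2014.

\bibitem{Imm88}
N.~Immerman.
\newblock Nondeterministic space is closed under complementation.
\newblock \emph{SIAM J. Comput.}, 17(5):935--938, 1988.

\bibitem{LR03}
C.~L\"oding and P.~Rohde.
\newblock Solving the sabotage game is PSPACE-hard.
\newblock In \emph{MFCS 2003}, LNCS 2747, pages 531--540, 2003.

\bibitem{RBT23}
D.~Raju, G.~Bakirtzis, and U.~Topcu.
\newblock On the complexity of sabotage games for network security.
\newblock arXiv:2312.13132, 2023.

\bibitem{SC79}
L.~J. Stockmeyer and A.~K. Chandra.
\newblock Provably difficult combinatorial games.
\newblock \emph{SIAM J. Comput.}, 8(2):151--174, 1979.

\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer.
\newblock Word problems requiring exponential time.
\newblock In \emph{STOC 1973}, pages 1--9, 1973.

\bibitem{Sze88}
R.~Szelepcs\'enyi.
\newblock The method of forced enumeration for nondeterministic automata.
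\newblock \emph{Acta Inform.}, 26(3):279--284, 1988.

\bibitem{Van05}
J.~van Benthem.
\newblock An essay on sabotage and obstruction.
\newblock In \emph{Mechanizing Mathematical Reasoning}, LNCS 2605, pages
268--276, 2005.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:solving}}

\subsection{Reduction from QBF to the threshold problem: proof of
  Lemma~\ref{lem:pspace}}\label{app:pspace}

Let $\Psi=Q_1x_1\cdots Q_nx_n\,\Phi$ be a quantified Boolean formula, where
$\Phi$ is a non-empty conjunction of clauses with three distinct literals
each. Deciding whether $\Psi$ is true is \PSPACE-complete~\cite{SM73}. We
build a \QSG whose filling game is won by Saboteur if and only if $\Psi$ is
true. By Lemma~\ref{lem:filling}, and since \PSPACE is closed under
complement, this proves the lemma.

\subsubsection*{Structure of the graph}
\begin{itemize}
\item There are two \emph{sinks}, each with a loop. Every literal is a
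  vertex, with an edge to each sink.
\item Level $0$ consists of $v_I$. If $x_i$ is existential, level $i$
  consists of one vertex $m_i$. It has an edge to a vertex $c_i$, which has
  edges to $x_i$ and $\neg x_i$. If $x_i$ is universal, level $i$ consists of
  the two vertices $m_\ell$ for $\ell\in\{x_i,\neg x_i\}$, and $m_\ell$ has
  an edge to $\ell$.
\item For $1\le i\le n$, every vertex of level $i-1$ has an edge to every
  vertex of level $i$.
\item For each clause $K$ there are two vertices $a_K$ and $b_K$. Every
  vertex of level $n$ has an edge to $a_K$, there is an edge $(a_K,b_K)$, and
  $b_K$ has an edge to each literal of $K$.
\end{itemize}
We choose $\delta_I$ so that $v_I$ and the sinks have no holes, each literal
has $k+1$ holes, and every other vertex has $k-1$ holes. This is possible
because $k+1\le2t$ and $k-1\le t$. We let $B=|\delta_I|$.

\subsubsection*{Saboteur wins if $\Psi$ is true}
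Whenever Runner enters a vertex that started with $k-1$ holes, Saboteur fills
them, and uses his last unit as follows. At $m_\ell$, he declares $\ell$ true
and fills one hole of $\ell$. At $m_i$, he chooses the value of $x_i$
according to a winning strategy for $\Psi$, and fills one hole of the true
literal. At $c_i$, he fills one hole of the other literal of $x_i$. When
Runner reaches $a_K$, at most two literals of $K$ are false. Saboteur fills
one hole in each of them during his turns at $a_K$ and $b_K$.

In all cases, a literal has at most $k$ holes by the time Runner can enter
it, and Saboteur fills them when he does. Runner then reaches a sink and
loses.

\subsubsection*{Runner wins if $\Psi$ is false}
Lemma~\ref{lem:tree} also holds in the filling game, for sets $A$ disjoint
from the current path. Indeed, in its proof Runner follows a simple path
inside $A$, and the only fact used about Saboteur is that he fills at most
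$k$ holes per turn.

Runner goes through the levels, choosing the universal variables according to
a strategy that falsifies $\Phi$. Let $A_i=\{\ell\}$ if he enters $m_\ell$ at
level $i$, and $A_i=\{c_i,x_i,\neg x_i\}$ if he enters $m_i$. These sets are
pairwise disjoint, and $A_i$ initially has $k|A_i|+1$ holes.

We claim that, unless Runner can win by Lemma~\ref{lem:tree} or has already
won, Saboteur's turn at level $i$ fills the $k-1$ holes of the current
vertex, one hole of $A_i$, and nothing else. By induction on $i$, neither the
current vertex nor $A_i$ was touched before that turn. Saboteur must fill the
holes of the current vertex. He must also fill a hole of $A_i$, as otherwise
Lemma~\ref{lem:tree} applies to $A_i$. This uses all his $k$ units, which
proves the claim.

Runner regards $\ell$ as true if he enters $m_\ell$. He regards an
existential variable $x_i$ as true if and only if the hole filled in $A_i$
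belongs to the vertex $x_i$. Thus every false literal keeps its $k+1$ holes.
After level $n$, some clause $K$ is false. The five vertices $a_K$, $b_K$ and
the literals of $K$ then have $2(k-1)+3(k+1)=5k+1$ holes, and Runner wins by
Lemma~\ref{lem:tree}.\qed

\section{Proofs of Section~\ref{sec:fast}}

\subsection{Reduction from ABF to covering games: proof of
  Lemma~\ref{lem:abf}}\label{app:abf}

We may assume that $X\ne\emptyset$ and that $\Phi$ is false in the initial
valuation. In particular, $\Phi$ has at least one clause.

\subsubsection*{A game on valuations}
Let $Y'=\{y'\mid y\in Y\}$ be a copy of $Y$, let $W$ contain a new variable
$w_K$ for each clause $K$ of $\Phi$, and let $Z=X\cup Y\cup Y'\cup W$. Put
\[
  \Theta=\Bigl(\bigvee_K w_K\Bigr)\wedge
  \bigwedge_K\bigwedge_{\ell\in K}(\neg w_K\vee\neg\ell).
\]
A valuation of $X\cup Y$ extends to $W$ so as to satisfy $\Theta$ if and only
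if it falsifies $\Phi$. Let $\Lambda$ be a CNF formula stating that $y$ and
$y'$ differ for at most one $y\in Y$. Four clauses for each pair of variables
of $Y$ suffice.

We define a graph of \emph{nodes}. Each node $q$ has a set $Z_q$ of free
variables and a CNF formula $\Phi_q$.
\begin{center}
  \begin{tabular}{|l|l|l|}
    \hline
    node $q$ & $Z_q$ & $\Phi_q$\\\hline\hline
    $q_0$ & $\emptyset$ & unit clauses fixing all of $Z$\\\hline
    $\mathit{set}_\ell$, for $\ell\in\{x,\neg x\}$ and $x\in X$
      & $\{x\}\cup W$ & $\ell\wedge\Theta$\\\hline
    $\mathit{copy}$ & $Y'$ & $\bigwedge_{y\in Y}(y\leftrightarrow y')$\\\hline
    $\mathit{move}$ & $Y\cup W$ & $\Lambda\wedge\Theta$\\\hline
  \end{tabular}
\end{center}
The formula of $q_0$ gives $X\cup Y$ its initial valuation and makes the other
variables false. The arcs are
$\mathit{set}_\ell\to\mathit{copy}\to\mathit{move}\to\mathit{set}_\ell$, for
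all $\ell$. In addition, $q_0$ has an arc to every $\mathit{set}_\ell$ if
Prover starts, and to $\mathit{copy}$ otherwise.

Runner follows the arcs from $q_0$. When he enters $q$, Saboteur may reassign
the variables of $Z_q$, and loses unless $\Phi_q$ then holds. Choosing
$\mathit{set}_\ell$ amounts to the move of Prover that makes $\ell$ true,
which is a pass if $\ell$ was true already. The nodes $\mathit{copy}$ and
$\mathit{move}$ together let Saboteur change at most one variable of $Y$. In
both cases he can survive exactly when $\Phi$ is false afterwards. So Runner
wins this game if Prover wins, and Saboteur wins it if Disprover wins.

\subsubsection*{Registers and common constraints}
For $z\in Z$, let $R_z$ consist of the $4s$ registers $z^i$ and $(\neg z)^i$,
for $1\le i\le2s$. Let $U$ be a further set of $2s$ registers. We set
$R=U\cup\bigcup_zR_z$ and $N=2s(|Z|+1)$.

Every state has the constraints $(R_z,2s)$ for all $z$, and $(U',s)$ for all
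subsets $U'\subseteq U$ of size $s$. The latter are constant in number, and
imply $p(U)\ge2s$. As $|p|=N$, a fitting placement has $p(R_z)=2s$ for all
$z$, and $p(U)=2s$. Every $U'$ and its complement in $U$ then carry exactly
$s$ tokens each. By exchanging one element of $U'$, we see that $p$ is
constant on $U$, hence equal to $1$ there.

Fix $U_0\subseteq U$ of size $s-1$. For a non-empty set $S$ disjoint from
$U$, the constraint $(S\cup U_0,s)$ now means $p(S)\ge1$. We say that it
\emph{requires $S$ to be occupied}.

\subsubsection*{Locking a variable}
A state \emph{locks} $z$ if it requires $\{z^i,(\neg z)^j\}$ to be occupied
for all $i$ and $j$. If some $z^i$ is empty, every $(\neg z)^j$ must then hold
a token. Since $p(R_z)=2s$, there are only two possibilities: each $z^i$ holds
one token and $z$ is \emph{true}, or each $(\neg z)^j$ holds one token and $z$
is \emph{false}. Switching between them moves $2s>s$ tokens. Hence a variable
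locked in two consecutive states keeps its value.

\subsubsection*{States}
Each node $q$ is a state. It locks all variables and, for each clause $K$ of
$\Phi_q$, requires $\{\ell^1\mid\ell\in K\}$ to be occupied. The placements
that fit $q$ are thus the encodings of the valuations satisfying $\Phi_q$. In
particular, exactly one placement $p_0$ fits $q_0$, and it is binary.

Each arc $q\to q'$ is replaced by a path of $2|Z|$ transitions through new
states, which lock exactly the variables outside $Z_{q'}$. Along this path,
those variables cannot change. Conversely, Saboteur can perform any
reassignment of $Z_{q'}$. He treats the variables in turn, moving $s$ tokens
in each of two rounds, and all his placements are binary. The covering game
therefore simulates the game on valuations, and it has polynomial size.\qed

\subsection{Reduction from covering games to \textsf{QSG}s: proof of
  Lemma~\ref{lem:cover}}\label{app:cover}

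We first add two copies of the constraint $(R,N)$ to every state. This does
not change the covering game.

\subsubsection*{Structure of the graph}
The \emph{excess} of a vertex is $\ex(v)=t\deg(v)-k$. If $\deg(v)=1+sj$, then
$\ex(v)=s(tj-1)$. A \emph{corridor of length $L$} from $x$ to $y$ is a path
from $x$ to $y$ through $L\ge0$ new vertices of out-degree one. Each of these
has excess $-s$.

Let $\kappa=s(2t-1)\ge1$. Let $J$ be the least positive integer for which
$D=1+sJ$ satisfies the following: $D\ge1+2s$; no state has more than $D$
successors and constraints in total; and
\begin{equation}\label{eq:D}
  tD\ge t(1+s|R|)+\kappa|R| .
\end{equation}
The budget is $B=tD+N$. The arena contains the states, the registers and the
following parts.
\begin{itemize}
\item \emph{Reset.} There are $D$ \emph{exits}. Each has a single edge, to the
  first vertex of a common path of $B$ vertices of out-degree one. This path
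  leads to $q_0$.
\item \emph{Registers.} Each register has edges to $1+2s$ exits, so its excess
  is $\kappa$. One of these edges is called its \emph{first} edge.
\item \emph{Transitions.} For each transition $q\to q'$, there is a corridor
  of length $tJ$ from $q$ to $q'$.
\item \emph{Tests.} For each constraint $(S,c)$ in the list of a state $q$,
  there is a new vertex $g$ of out-degree $1+s|S|$. It has an edge to each
  register of $S$, and its other edges go to exits. There is a corridor from
  $q$ to $g$ of length $L$, where
  \begin{equation}\label{eq:L}
    Ls=\ex(g)+\kappa|S|-c .
  \end{equation}
  The right-hand side is a non-negative multiple of $s$, because $\ex(g)$,
  $\kappa$ and $c$ are multiples of $s$, $\ex(g)\ge0$ and $c\le|S|$.
\item \emph{Padding.} Each state receives edges to exits until its out-degree
  is $D$.
\end{itemize}
The budget and the size of the arena are polynomial. Every vertex can reach an
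exit, and hence $q_0$.

For a state $q$ and a binary placement $p$, let $\eta_{q,p}$ put $t$ units on
each edge leaving $q$, and $p(r)$ units on the first edge of each register
$r$. Then $|\eta_{q,p}|=B$. The initial configuration is
$(q_0,\eta_{q_0,p_0})$.

\subsubsection*{Crossing a corridor}

\begin{claim}\label{cl:corridor}
  Suppose that Runner's next vertices are $z_1,\dots,z_L,x$, where $L\ge0$ and
  each $z_i$ has a single outgoing edge $e_i$. Let $\delta$ be the current
  distribution, and let $\eta$ be a distribution with $|\eta|\ge k$ and
  $|(\eta-\delta)^+|\le Ls+k$. Then Saboteur can ensure that no $e_i$ is cheap
  when it is crossed, and secure $\eta$ when Runner arrives at $x$.
\end{claim}
\begin{proof}
  Since $|\eta|\ge k$, there is a distribution $\gamma_0\le\min(\delta,\eta)$
  with $k\le|\eta-\gamma_0|\le Ls+k$. Choose
  $\gamma_0\le\gamma_1\le\dots\le\gamma_L\le\eta$ with
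  $|\gamma_i-\gamma_{i-1}|\le s$ and $|\eta-\gamma_L|=k$. When Runner arrives
  at $z_i$, Saboteur secures $\gamma_i+t\one_{e_i}$. This is a distribution,
  as its size is at most $|\eta|-k+t\le B$. It needs at most $s+t=k$ new
  units, so Lemma~\ref{lem:secure} applies. At $x$, at most $k$ units of
  $\eta$ are missing, and Lemma~\ref{lem:secure} applies again.
\end{proof}

Each $\eta$ to which we apply the claim has size at least $t(1+s)\ge k$.

\subsubsection*{Saboteur's strategy}
Suppose that Saboteur wins the covering game with binary placements. He
maintains the following invariant. Whenever Runner is to move from a state
$q$, Saboteur has secured $\eta_{q,p}$, where $(q,p)$ has been reached by his
winning strategy in the covering game. No edge leaving $q$ is then cheap.
There are three cases.

\emph{Runner enters the corridor of a transition $q\to q'$.} Let $p'$ be
Saboteur's answer in the covering game. At most $tD+s=tJs+k$ units of
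$\eta_{q',p'}$ are missing. Claim~\ref{cl:corridor}, with $L=tJ$, restores
the invariant at $q'$.

\emph{Runner enters the test of a constraint $(S,c)$.} Let $\eta$ put $t$
units on each edge leaving $g$. On the edges leaving each $r\in S$, let it put
$\kappa$ units in total, with at most $t$ on each edge and at least one on the
first edge. By~\eqref{eq:D}, $\eta$ is a distribution. As $p$ is binary and
fits $q$, at least $c$ of these units are already in place. By~\eqref{eq:L},
the number of missing units is at most
\[
  t\deg(g)+\kappa|S|-c=Ls+k .
\]
By Claim~\ref{cl:corridor}, Saboteur secures $\eta$ when Runner arrives at
$g$, and no edge leaving $g$ is cheap. Suppose that Runner continues to a
register $r$. Saboteur then secures the distribution with $t$ units on each
edge leaving $r$. It has size $t(1+2s)\le B$, and needs at most
$t\deg(r)-\kappa=k$ new units. From $g$ or from $r$, Runner goes on to an
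exit.

\emph{Runner enters an exit.} He then passes through $B+1$ vertices of
out-degree one before reaching $q_0$. At most $B$ units of $\eta_{q_0,p_0}$
are missing, so Claim~\ref{cl:corridor} applies. Saboteur restarts his
strategy from $(q_0,p_0)$.

No cheap edge is ever crossed, which proves $(i)$.

\subsubsection*{Forcing a regular configuration}
Let $q$ be a state. A configuration $(q,\delta)$ is \emph{regular} if $\delta$
puts exactly $t$ units on each edge leaving $q$, puts $N$ units in total on
the edges leaving registers, and the placement $p(r)=\delta[\{r\}]$ fits $q$.
Since $B=tD+N$, all other edges are then empty.

\begin{claim}\label{cl:regular}
  If $(q,\delta)$ is not regular, Runner can force the crossing of a cheap
  edge.
\end{claim}
\begin{proof}
  Suppose that he cannot. Then each edge leaving $q$ has weight at least $t$.
  For a constraint $(S,c)$ of $q$, let $A$ consist of the $L$ corridor
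  vertices of its test, the vertex $g$, and $S$. By~\eqref{eq:L}, the excesses
  of the vertices of $A$ sum to $c$. Therefore
  \[
    h_\delta(A)\ge\sum_{v\in A}t\deg(v)-\delta[A]=k|A|+c-\delta[A],
  \]
  and Lemma~\ref{lem:tree} gives $\delta[A]\ge c$.

  Let $A_1$ and $A_2$ be the sets obtained from the two copies of $(R,N)$. We
  have $\delta[\{q\}]\ge tD$, $\delta[A_i]\ge N$ and $B=tD+N$. So both
  inequalities are equalities, and every unit lies on an edge leaving
  $A_i\cup\{q\}$. This holds for $i=1$ and for $i=2$, and $A_1\cap A_2=R$.
  Hence every unit lies on an edge leaving $R\cup\{q\}$, and $p$ is a
  placement. For each constraint $(S,c)$ of $q$, we now get
  $p(S)=\delta[A]\ge c$. So $(q,\delta)$ is regular.
\end{proof}

\subsubsection*{Runner's strategy}
Suppose that Runner starts in a regular configuration $(q,\delta)$ with
placement $p$, and follows the corridor of a transition $q\to q'$. Suppose
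also that he crosses no cheap edge, and arrives in a regular configuration
$(q',\delta')$ with placement $p'$.

Saboteur has had $tJ+1$ turns, so he has added at most $(tJ+1)k$ units to
edges. The edges leaving the $tJ$ corridor vertices were empty in $\delta$.
So were the $D$ edges leaving $q'$, since $q'\ne q$. Each of these $tJ+D$
edges has received at least $t$ units. It follows that
\[
  |(p'-p)^+|\le(tJ+1)k-t(tJ+1+sJ)=tJ(k-t-s)+k-t=s .
\]
Thus $p'$ is a legal answer in the covering game.

Now assume that Runner wins the covering game. From any configuration, he
walks to $q_0$. If the configuration there is regular, its placement is $p_0$,
and he follows his winning strategy along the corridors of the transitions.
As long as he crosses no cheap edge and finds regular configurations at the
states, this yields a play of the covering game consistent with that strategy.
Such a play is finite. So he eventually crosses a cheap edge, or reaches a
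state in a configuration that is not regular and applies
Claim~\ref{cl:regular}. He then starts again. This forces infinitely many
crossings of cheap edges, and proves $(ii)$.\qed

\end{document}
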